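# Every biased shelf shuffle has cutoff with a bounded window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated passes through a shelf shuffler with arbitrary shelf probabilities and arbitrary top/bottom biases. Every such machine has total variation cutoff with a window bounded independently of the deck size. The same holds for every biased riffle shuffle. We locate the cutoff for a class containing all fair machines with unequal shelves and all single-shelf machines, answering a question of Tripathi. We also extend the separation and $\ell_\infty$ profiles of Diaconis, Fulman and Holmes to unequal shelves.

## 1. Introduction

Fix $r\ge2$, a positive probability vector $p=(p_1,\dots,p_r)$ and signs $\sigma\in\{\pm1\}^r$. In one pass of the **$(p,\sigma)$-shuffle**, each of $n$ cards independently receives a letter with law $p$. The cards with letter $i$ form a packet, which keeps its order if $\sigma_i=+1$ and is reversed otherwise. The packets are stacked in the order $1,\dots,r$.

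A *shelf machine* sends each card to shelf $i$ with probability $q_i$. It places the card on top of that pile with probability $\pi_i$, and underneath otherwise, and finally stacks the shelves in a fixed order. This is the case
$$p=(q_1\pi_1,\ q_1(1-\pi_1),\ \dots,\ q_m\pi_m,\ q_m(1-\pi_m)),\qquad \sigma=(+,-,\dots,+,-).$$
Call it *fair* if every $\pi_i=1/2$. The casino machine of [DFH] is fair with $q_i=1/m$. Up to inversion, which preserves distances to uniformity, uniform $p$ gives the signed shuffles of [DFH, §4], and $\sigma\equiv+1$ gives the biased riffle shuffles.

Let $P_{n,K}$ be the law of the deck after $K$ passes, and let $U$ be the uniform law. Put
$$d_n(K)=\|P_{n,K}-U\|_{\rm TV},\qquad t_n(\varepsilon)=\min\{K:d_n(K)\le\varepsilon\},\qquad \phi_t=\sum_i p_i^t .$$
Recall that $\operatorname{sep}(P)=\max_w(1-n!P(w))$ and $\|P-U\|_\infty=\max_w|1-n!P(w)|$.

### Previous results

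* Diaconis, Fulman and Holmes [DFH, Theorems 3.1 and 3.4] found the law of the fair machine with $m$ equal shelves. For $m=cn^{3/2}$, its $\ell_\infty$ and separation distances tend to $e^{1/(12c^2)}-1$ and $1-e^{-1/(24c^2)}$. For general sign patterns they gave an upper bound.
* Chen and Ottolini [CO] proved total variation cutoff for that machine at $\frac54\log_{2m}n$ passes, with bounded window and Gaussian profile. This parallels the theorem of Bayer and Diaconis [BD] on unbiased riffles. Both proofs use exact formulas.
* Tripathi [T] treated *one* pass with equal shelves and a biased coin, as $m\to\infty$. That family is not closed under composition. He asks [T, §1.2] how many passes through a biased single-shelf machine are needed.
* Sellke [S] proved cutoff for biased riffles, at the time conjectured by Lalley [L]. Sellke, Shi and Wang [SSW] extended this to general cut distributions. These theorems give a window $o(\log n)$. Separation and $\ell_\infty$ for biased riffles are treated in [ADS].

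### New results

**Theorem 1 (bounded window).** For every $(p,\sigma)$ there is a constant $C$, depending only on $p_{\min}$, such that for all $n,K,k$ and $\varepsilon\in(0,1)$,
$$d_n(K)\le1-\varepsilon\quad\Longrightarrow\quad d_n(K+k)\le C\varepsilon^{-2}\phi_2^{k/4}.$$
In particular, $t_n(\varepsilon)-t_n(1-\varepsilon)=O_p(\log(1/\varepsilon))$, uniformly in $n$ and $\varepsilon\le1/2$.

Since $t_n(\varepsilon)\to\infty$, every $(p,\sigma)$-shuffle has cutoff. To my knowledge, the bounded window is new even for biased riffles.

Call the shuffle **balanced** if
$$\Big(\sum_i\sigma_ip_i^2\Big)^2\le\sum_ip_i^4 .$$
Define $\theta$ by $\phi_\theta=\phi_3^2$, and set
$$\kappa_1=\frac{5+\theta}{4\log(1/\phi_3)},\qquad \kappa_2=\frac1{\log(1/p_{\max})},\qquad \kappa_*=\max(\kappa_1,\kappa_2).$$

**Theorem 2 (location).** For every balanced shuffle and every $\varepsilon\in(0,1)$, we have $t_n(\varepsilon)\sim\kappa_*\log n$.

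Every fair machine is balanced. For equal shelves $\theta=5$, which recovers the location in [CO]. Every single-shelf machine is also balanced, since $(\pi^2-(1-\pi)^2)^2\le\pi^4+(1-\pi)^4$. Thus Theorem 2 with $p=(\pi,1-\pi)$ answers Tripathi's question. For unbalanced shuffles with mixed signs, Theorem 1 gives cutoff, but I do not determine its location.

**Theorem 3 (separation and $\ell_\infty$).** Let $P$ be the law of one pass through a fair machine whose shelf probabilities may depend on $n$. If $n\max_iq_i\to0$ and $n^3\sum_iq_i^3\to z\in(0,\infty)$, then
$$\|P-U\|_\infty\to e^{z/12}-1,\qquad \operatorname{sep}(P)\to1-e^{-z/24}.$$
The same limits hold for $K$ passes through any fixed fair machine when $4n^3\phi_3^K\to z$.

Theorem 3.4 of [DFH] is the case $q_i=1/m$, $z=c^{-2}$.

Theorem 1 rests on a comparison between a deck and its sub-decks, proved with the Hoeffding decomposition [H]. The upper bound in Theorem 2 follows Sellke's strategy of a truncated second moment, explored from both ends of the deck. The added difficulty is cancellation between signs. The lower bound adapts Lalley's "cold spots" from pairs to triples.

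Throughout, $c,C$ are positive constants independent of $n$. We write $P(h)$ for the mean of $h$ under $P$, and $w(j)$ for the card in position $j$.

## 2. Labels

Record a card's letters as a word, most recent pass first. For a word $y$, let $p_y$ and $\sigma_y$ be the products of its probabilities and of its signs.

Identify $y$ with an interval of length $p_y$, called a *cylinder*. The empty word is $[0,1)$. The cylinder $y$ is divided into $y1,\dots,yr$, from left to right if $\sigma_y=+1$ and from right to left otherwise. Cylinders of depth $K$ are called *cells*.

If the words of two cards have longest common prefix $y$, their order is decided by the next letter and is then reversed if $\sigma_y=-1$. So $P_{n,K}$ has the following description, as in [DFH, §4] and [L]:

> Give the cards independent uniform labels $X_1,\dots,X_n$. Sort the cards by cell. Within a cell $u$, put them in increasing or decreasing order according to $\sigma_u$.

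We use two consequences.

First, the relative order of any $N$ specified cards has law $P_{N,K}$, and disjoint sets of cards have independent relative orders. In particular, $d_n(K)$ is nondecreasing in $n$.

Second, if $K\le(\kappa_2-\delta)\log n$, the largest cell holds at least $n^c$ cards with probability tending to one. These cards form a monotone run. A uniform permutation has a monotone run of length $\lceil\log n\rceil$ with probability at most $2n/\lceil\log n\rceil!\to0$. Hence
$$t_n(\varepsilon)\ge(\kappa_2-o(1))\log n. \tag{1}$$

## 3. Proof of Theorem 1

Fix $K$ and define
$$\Delta_N=\sum_w\frac{(P_{N,K}(w)-U(w))^2}{P_{N,K}(w)+U(w)}\le2 .$$

**Proposition 4.** If $d_n(K)\le1-\varepsilon$, then $\Delta_N\le C\varepsilon^{-4}(N/n)^{3/2}$ for $2\le N\le n$, where $C$ depends only on $p_{\min}$.

*Proof.* Write $\Delta=\Delta_N$ and $\rho=N/n$. We may assume $\Delta>0$ and $\rho\le1/16$. The function $h=(P_{N,K}-U)/(P_{N,K}+U)$ satisfies
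$$|h|\le1,\qquad P_{N,K}(h)-U(h)=\Delta=P_{N,K}(h^2)+U(h^2).$$

**Step 1: a statistic of the large deck.** Let $M=\lceil\sqrt{Nn}\rceil\le2\sqrt\rho\,n$ and $m=n-M+1\ge n/2$. Choose a uniform $N$-subset of $\{1,\dots,M\}$ and translate it by an independent uniform element of $\{0,\dots,m-1\}$. Call the result $A=\{i_1<\dots<i_N\}$.

With $D=\{M,\dots,m\}$, we have, for $i\ne j$,
$$\mathbb P(i\in A)\le2\rho,\qquad \mathbb P(i,j\in A)\le\frac Mm\Big(\frac NM\Big)^2\le2\rho^{3/2},\qquad \mathbb P(A\not\subset D)\le\frac{2M}m\le8\sqrt\rho .$$
Moreover, $\mathbb P(i_l=i)=1/m$ for every $l$ and every $i\in D$. Define
$$T(w)=\mathbb E_A\,h(\text{relative order in $w$ of the cards in }A).$$

**Step 2: decomposition.** Under either law, the deck is a function of independent uniform labels. For $P_{n,K}$ use Section 2, and for $U$ sort by the labels themselves. In each case $T=\mathbb E_AH(X_{i_1},\dots,X_{i_N})$, where $H$ does not depend on $A$, $|H|\le1$ and $\operatorname{Var}H\le\Delta$.

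For $S\subset A$, let $H_{S,A}$ be the component indexed by $S$ in the orthogonal Hoeffding decomposition of $H(X_{i_1},\dots,X_{i_N})$. The corresponding component of $T$ is $T_S=\mathbb E_A[1_{S\subset A}H_{S,A}]$. By Cauchy–Schwarz,
$$\|T_S\|_2^2\le\mathbb P(S\subset A)\;\mathbb E_A\big[1_{S\subset A}\|H_{S,A}\|_2^2\big].$$
The sum over $|S|\ge2$ is at most $2\rho^{3/2}\Delta$. The sum over singletons outside $D$ is at most $2\rho\cdot8\sqrt\rho\,\Delta$. Therefore
$$T=\mathbb EH+Z+R,\qquad Z=\frac1m\sum_{i\in D}g(X_i),\qquad \mathbb ER^2\le18\rho^{3/2}\Delta, \tag{2}$$
where
$$g(x)=\sum_{l=1}^N\big(\mathbb E[H\mid X_l=x]-\mathbb EH\big),\qquad \|g\|_2^2\le N\Delta .$$

**Step 3: the linear part.** Under $U$, the ranking of the labels is independent of their unordered set of values. So $\int gf=\operatorname{Cov}(H,\sum_lf(X_l))=0$ for every bounded $f$, and $Z=0$.

Under $P_{n,K}$, put $q=\Delta^{1/3}/N<1$. Every $x$ lies in a cylinder $J$ of depth at most $K$ and length at least $p_{\min}q$, which either is a cell or has length at most $q$.

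If $J$ is a cell, $g$ is constant on $J$. Otherwise, moving one label within $J$ changes the permutation only if another label lies in $J$, so $g$ oscillates by at most $2N^2q$ on $J$. In both cases,
$$|g(x)|\le2N^2q+\Big(\frac{N\Delta}{p_{\min}q}\Big)^{1/2}\le CN\Delta^{1/3}.$$
Thus $Z$ is a sum of independent centred variables, each bounded by $b=C\rho\Delta^{1/3}$.

**Step 4: testing.** Let $\alpha=(72\rho^{3/2}\Delta/\varepsilon)^{1/2}$. By (2), $|R|>\alpha$ has probability at most $\varepsilon/4$ under either law. So the event $|T-U(h)|\le\alpha$ has $U$-probability at least $1-\varepsilon/4$. By hypothesis, its $P_{n,K}$-probability is at least $3\varepsilon/4$. Hence, for the shuffled deck,
$$\mathbb P(|\Delta+Z|\le2\alpha)\ge\varepsilon/2. \tag{3}$$

Let $v^2=\operatorname{Var}Z$. If $v>0$, the Berry–Esseen theorem bounds the left side of (3) by $C(\alpha+b)/v$. So in all cases $v\le C(\alpha+b)/\varepsilon$. Chebyshev's inequality and (3) also give $\Delta\le2\alpha+v\sqrt{2/\varepsilon}$. Combining these,
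$$\Delta\le C\varepsilon^{-2}\big(\rho^{3/4}\Delta^{1/2}+\rho\Delta^{1/3}\big).$$
Whichever term is larger, $\Delta\le C\varepsilon^{-4}\rho^{3/2}$. ∎

*Proof of Theorem 1.* Perform $K+k$ passes and condition on the letters of the last $k$. They divide the cards into groups indexed by words $y$ of length $k$, with sizes $N_y\sim\operatorname{Bin}(n,p_y)$.

The final deck is determined by the relative orders of these groups after the first $K$ passes. These orders are independent, with laws $P_{N_y,K}$. If we replace them by independent uniform orders, we obtain $k$ passes applied to a uniform deck, which is uniform.

The squared Hellinger distance $\sum(\sqrt P-\sqrt Q)^2$ is subadditive over products. It is at least $\|P-Q\|_{\rm TV}^2$ and at most $\sum(P-Q)^2/(P+Q)$. Since $\Delta_0=\Delta_1=0$, Proposition 4 and Cauchy–Schwarz give
$$d_n(K+k)^2\le\mathbb E\sum_y\Delta_{N_y}\le C\varepsilon^{-4}\Big(\mathbb E\sum_y\frac{N_y}n\Big)^{1/2}\Big(\mathbb E\sum_y\frac{2N_y(N_y-1)}{n^2}\Big)^{1/2}\le C\varepsilon^{-4}\phi_2^{k/2}.\qquad∎$$

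## 4. Estimates for balanced shuffles

In Sections 4–6 the shuffle is balanced, $n$ is large, and $K=\kappa\log n+O(1)$ with $\kappa>\kappa_*$ fixed. Put $\psi=\log(1/\phi_3)$.

Rescale the labels to $[0,n)$, so that the cylinder $y$ has length $\lambda_y=np_y$. The largest cell has length
$$\lambda=np_{\max}^K\le Cn^{1-\kappa/\kappa_2}.$$
Let $G=\lambda_u^2$ on each cell $u$ and $G=0$ outside $[0,n)$. Put $\Gamma(I)=\int_IG$. For a cylinder, $\Gamma(y)=\lambda_y^3\phi_3^{K-|y|}$.

For $\lambda\le\ell\le n$, let $\mathcal C(\ell)$ be the partition into maximal cylinders of length at most $\ell$. Their lengths are at least $p_{\min}\ell$. Since $(p_i^\theta/\phi_3^2)_i$ is a probability vector, the quantity $\lambda_y^\theta\phi_3^{-2|y|}$ is additive under subdivision. So if a cylinder $z$ is a union of members of $\mathcal C(\ell)$, then
$$\sum_{y\in\mathcal C(\ell),\ y\subset z}\Gamma(y)^2\asymp\ell^{6-\theta}\lambda_z^\theta\,\phi_3^{2(K-|z|)}. \tag{4}$$

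For $j\ge1$ and $x\ge0$, define
$$\omega_j(t)=\frac{\sqrt j}{j+(t-j)^2},\qquad g_j(x)=\int_{-1}^\infty\omega_j(t)G(x+t)\,dt,\qquad \eta=\sup_{x\ge0}\sum_{j\ge1}g_j(x)^2 .$$
The Cauchy kernel $\omega_j$ changes by a bounded factor over distances $O(\sqrt j)$, and $\omega_j*\omega_d\le C\omega_{j+d}$.

**Lemma 5.** $\eta\le Cn^{-2\psi(\kappa-\kappa_*)}\log n$.

*Proof.* Let $J_1=[x-1,x+1)$, and let $J_i=[x+(i-1)^2,x+i^2)$ for $i\ge2$. If $(l-1)^2<j\le l^2$ and $x+t\in J_i$, then $\omega_j(t)\le Cl(i+l)^{-2}(1+|i-l|)^{-2}$. Hence
$$\sqrt l\,g_j(x)\le C\sum_i(1+|i-l|)^{-2}\,\Gamma(J_i)/\sqrt i .$$
There are fewer than $2l$ such $j$, so Young's inequality gives $\sum_jg_j(x)^2\le C\sum_i\Gamma(J_i)^2/i$.

The nonzero terms are covered by the ranges $\ell\le i\le2\ell$, where $\ell\le\sqrt n$ is a power of two. In one such range, each $J_i$ meets $O(1)$ members of $\mathcal C(\ell)$, and conversely. The union of these $J_i$ meets $O(1)$ members $z$ of $\mathcal C(\ell^2)$, and each has $|z|\le1+\kappa_2\log(n/\ell^2)$. By (4), the range contributes at most
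$$C\ell^{5+\theta}\max_z\phi_3^{2(K-|z|)}\le C\exp\Big(2\psi\big[\kappa_1\log\ell^2+\kappa_2\log(n/\ell^2)-K\big]\Big)\le Cn^{-2\psi(\kappa-\kappa_*)}.\qquad∎$$

A *segment* is a union of consecutive cells. Let $\nu$ be the signed measure on $\mathbb R^2$ with density $\sigma_u$ on $\{t<t':t,t'\in u\}$ for each cell $u$, and density zero elsewhere. Balance enters only through the next lemma.

**Lemma 6.** Let $I$ be a segment of length at most $\ell$, where $\ell\ge1$. For Lipschitz $F$ on $I^2$,
$$\Big|\int_{I^2}F\,d\nu\Big|\le C\sqrt{K\lambda\Gamma(I)}\,\big(\|F\|_\infty+\ell\operatorname{Lip}F\big).$$

*Proof.* For a cylinder $y$, summing over its cells gives
$$\Big|\sum_{u\subset y}\sigma_u\lambda_u^2\Big|=\lambda_y^2\Big|\sum_i\sigma_ip_i^2\Big|^{K-|y|}\le\Big(\sum_{u\subset y}\lambda_u^4\Big)^{1/2}\le\sqrt{\lambda\Gamma(y)}.$$
A segment is a disjoint union of at most $2rK$ cylinders. By Cauchy–Schwarz, all partial sums of $\sigma_u\lambda_u^2$ along $I$ are $O(\sqrt{K\lambda\Gamma(I)})$.

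On each $u^2$, replace $F$ by its value at the lower left corner. The error is at most $C\Gamma(I)\operatorname{Lip}F$, which is admissible because $\Gamma(I)\le\lambda^2\ell$. Now sum by parts. ∎

Under $\mathbb E_x$, let $S_1<S_2<\cdots$ be a random walk started at $x$ with independent $\operatorname{Exp}(1)$ steps. Let $\gamma_j$ be the density of $S_j-x$. Then $\gamma_j\le C\omega_j$ for all $j$, and
$$|\gamma_j^{(i)}|\le Cj^{-i/2}\omega_j\qquad(j\ge6,\ i=0,1,2). \tag{5}$$
Indeed, the standardized characteristic function and its first two derivatives are bounded by $(1+t^2)(1+t^2/6)^{-3}$, so (5) follows by Fourier inversion.

There is a *tie* at $j$ if $S_j$ and $S_{j+1}$ lie in one cell $u$. Put $\tau_j=\sigma_u$ in that case and $\tau_j=0$ otherwise. Let $\hat\tau_j=\tau_je^{S_{j+1}-S_j}$.

**Lemma 7.** Write $g_j=g_j(x)$.

(a) $\displaystyle\sum_{7\le j,d\le n}(\mathbb E_x\hat\tau_j\hat\tau_{j+d})^2\le CK^2\eta\log n$.

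(b) For $1\le d\le7$, $\ \mathbb E_x|\tau_j\tau_{j+d}|\le Cg_j$. For $2\le d\le7$, $\ |\mathbb E_x\tau_j\tau_{j+d}|\le C\sqrt{K\lambda}\,g_j$.

*Proof.* (a) The exponential factors cancel the densities of two steps, so
$$\mathbb E_x\hat\tau_j\hat\tau_{j+d}=\iint\gamma_j(t_1-x)\,\gamma_{d-1}(t_3-t_2)\,\nu(dt_1\,dt_2)\,\nu(dt_3\,dt_4). \tag{6}$$
Let $\ell=\sqrt{\min(j,d)}$ and $\ell'=\sqrt d$. Divide the cells meeting $[x,n)$ into segments $I$ with lengths in $[\ell,2\ell]$, the last possibly shorter. Do the same with $\ell'$ to get segments $I'$. Let $t_I$ denote the left endpoint of $I$.

Apply Lemma 6 in $(t_3,t_4)$ to the integrand and to its first derivatives in $(t_1,t_2)$. Then apply it in $(t_1,t_2)$. By (5), the pair $(I,I')$ contributes at most
$$CK\,W_{II'}\sqrt{\Gamma(I)\Gamma(I')},\qquad W_{II'}=\omega_j(t_I-x)\,\omega_d(t_{I'}-t_I).$$
We have $\sum_{I'}W_{II'}\le C\omega_j(t_I-x)/\ell'$ and $\sum_IW_{II'}\le C\omega_{j+d}(t_{I'}-x)/\ell$. By Cauchy–Schwarz,
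$$(\mathbb E_x\hat\tau_j\hat\tau_{j+d})^2\le CK^2\frac{g_jg_{j+d}}{\ell\ell'}\le CK^2g_jg_{j+d}\Big(\frac1d+\frac1{\sqrt{jd}}\Big).$$
Sum over $j$ and $d$, using Cauchy–Schwarz again.

(b) The points $S_j,\dots,S_{j+d+1}$ lie in one cell with probability at most $\lambda^{d-1}\mathbb E_xG(S_j)\le C\lambda^{d-1}g_j$. This settles $d=1$. For $d\ge2$, it remains to treat ties in distinct cells.

Use (6) with the extra factor $e^{-(t_2-t_1)-(t_4-t_3)}$, and take $\ell=\ell'=1$. By Cauchy–Schwarz, $|\nu|(I^2)\le\sqrt{\Gamma(I)}$. For fixed $(t_1,t_2)$, apply Lemma 6 to the part of $I'$ strictly to the right of the cell of $t_2$, where the integrand is smooth. The total is at most
$$C\sqrt{K\lambda}\sum_{I,I'}\omega_j(t_I-x)\,e^{-|t_I-t_{I'}|/2}\sqrt{\Gamma(I)\Gamma(I')}\le C\sqrt{K\lambda}\,g_j .$$
The last step uses $\sqrt{\Gamma(I)\Gamma(I')}\le\Gamma(I)+\Gamma(I')$ and $\omega_j(t)\le C(1+|t-t'|)^2\omega_j(t')$. Using $|\nu|$ for both ties gives the first assertion. ∎

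We also need a standard John–Nirenberg argument.

**Lemma 8.** Let $R_0=0,R_1,\dots,R_N$ be adapted to $(\mathcal F_j)$. Suppose that $|R_j-R_{j-1}|\le\alpha$ and $\mathbb E[|R_N-R_j|\mid\mathcal F_j]\le\alpha$ for all $j$. Then $\mathbb P(|R_N|\ge9\alpha k)\le3^{-k}$ for all integers $k\ge1$.

*Proof.* From any stopping time, wait until the process has moved by at least $8\alpha$. It has then moved by less than $9\alpha$. If this happens, then with conditional probability at least $1/2$ the process ends at least $6\alpha$ from its starting value. The latter event has probability at most $1/6$. So the move happens with conditional probability at most $1/3$. Iterate. ∎

## 5. The upper bound in Theorem 2

**Proposition 9.** The density $f$ of $P_{n,K}$ with respect to $U$ dominates a function $\tilde f\ge0$ with $U(\tilde f)\ge1-n^{-10}$ and $U(\tilde f^2)\le1+o(1)$.

By Cauchy–Schwarz this gives $d_n(K)\to0$, which is the upper bound in Theorem 2. It also gives
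$$P_{n,K}(h)\le n^{-10}+\sqrt{2U(h)}\qquad(0\le h\le1). \tag{7}$$

*Proof.* Fix $\delta>0$ so small that $\lambda\le n^{-3\delta}$ and $n^{4\delta}\eta\to0$. Fix an integer $L\ge\max(7,12/\delta)$. Constants may depend on $L$.

**Step 1: bins and truncation.** Call the members of $\mathcal C(n^{-\delta})$ *bins*. For a bin $y$, put
$$\beta_y=\phi_3^{K-|y|}=\Gamma(y)/\lambda_y^3\le Cn^{-4\delta}.$$
For now, let $S_1<\dots<S_n$ be the sorted labels, with ties defined as before. Let $\mathcal B$ record their bins. A *block* is a maximal set of indices with the same bin.

Given the sorted labels, the deck is a uniform permutation that has been sorted within each cell. Given $\mathcal B$, the labels in each bin are independent and uniform, up to order. So the conditional density of the deck given $\mathcal B$ is a product $F=\prod_Bf_B$ over blocks. Each $f_B$ has mean one and depends only on the relative order in the positions $B$.

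Let $\mathcal G$ be the event that, among any $3L$ consecutive indices $j$, fewer than $L$ have $j$ and $j+1$ in one block. Any $L$ specified spacings have joint density at most one. Hence $\mathbb P(\mathcal G^c)\le Cn^{1-\delta L}\le n^{-10}$. Set $\tilde f=\mathbb E[F1_{\mathcal G}]$. With primes denoting an independent copy,
$$U(\tilde f^2)=\mathbb E\big[1_{\mathcal G\cap\mathcal G'}\,U(FF')\big].$$

**Step 2: one block.** Let $\xi_j=\operatorname{sign}(w(j+1)-w(j))$. If $j$ and $j+1$ lie in a block of size at most $L$, with bin $y$, set
$$a_j=\mathbb E[\hat\tau_j\mid\mathcal B],\qquad b_j=\beta_y .$$
Otherwise set $a_j=b_j=0$. For a block $B$ of size at most $L$,
$$f_B=1+\sum_{j\in B}a_j\xi_j+O(\beta_y),\qquad a_j^2\le Cb_j. \tag{8}$$

To see this, note that two uniform labels in $y$ share a cell with probability $\phi_2^{K-|y|}\le\sqrt{\beta_y}$, since $\phi_2^2\le\phi_3$. Three share a cell with probability $\beta_y$. So $B$ contains two or more ties with probability $O(\beta_y)$.

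Given the labels, the density on $B$ is $1$ if there is no tie, is $1+\tau_j\xi_j$ if the only tie is at $j$, and is always at most $L!$. Finally,
$$\mathbb E[|\hat\tau_j-\tau_j|\mid\mathcal B]\le C\sum_{u\subset y}(\lambda_u/\lambda_y)^2\lambda_u\le C\beta_y .$$
This proves (8).

**Step 3: two copies.** Merge overlapping blocks of the two copies into components $D$. On $\mathcal G\cap\mathcal G'$, each component has size at most $3L$. Let $F_D=\prod_{B\subset D}f_B$. Relative orders on disjoint sets are independent under $U$, so
$$U(FF')=\prod_DU(F_DF'_D)\le\exp\sum_DU\big((F_D-1)(F'_D-1)\big).$$
By (8), $F_D=1+\sum_{j\in D}a_j\xi_j+Q_D$, where $|Q_D|\le C\sum_{j\in D}b_j$. If $j,j+1\in D$, then $U(\xi_jQ_D)$ equals
$$e_j:=U(\xi_jF)-\sum_{|i-j|\le1}a_iU(\xi_i\xi_j).$$
This quantity depends only on the blocks of the first copy that contain $j$ and $j+1$. Redefine $e_j=0$ if either has size greater than $L$. By (8), $|e_j|\le C(b_{j-1}+b_j+b_{j+1})$.

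On $\mathcal G\cap\mathcal G'$, the exponent above is therefore at most
$$\sum_{|i-j|\le1}U(\xi_i\xi_j)\,a_ia'_j+\sum_j(e_ja'_j+a_je'_j)+C\sum_{|i-j|\le3L}b_ib'_j .$$
This is a bounded linear combination of boundedly many sums $\sum_jY_jZ'_{j+d}$, with $Y,Z\in\{a,b,e\}$ and $|d|\le3L$. Each $Y_j$ is a function of $S_{j-L},\dots,S_{j+L+1}$, and $|Y_j|\le n^{-\delta}$.

Split each sum at $j=n/2$. By Hölder's inequality, it suffices to prove, for each half-sum $R$ and each fixed $q>0$, that
$$\mathbb E\big(e^{q|R|}-1\big)\to0. \tag{9}$$
The estimates of Section 4 apply equally to the reflected system of cylinders. So we need only treat the first half.

**Step 4: passing to random walks.** Let $m=\lfloor2n/3\rfloor$. The density of $(S_1,\dots,S_m)$ with respect to the exponential walk from $0$ is
$$\frac{\mathbb P(\operatorname{Poi}(n-t)=n-m)}{\mathbb P(\operatorname{Poi}(n)=n)}\le C\qquad(t=S_m<n).$$
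So it suffices to prove (9) for two independent walks. Points beyond $n$ count as singleton blocks. We claim that, for $Y\in\{a,b,e\}$,
$$\sup_x\sum_{2L<j,k\le n}(\mathbb E_xY_jY_k)^2\to0. \tag{10}$$

Let $\beta(t)=\beta_y$ on each bin $y$, and $\beta(t)=0$ for $t\ge n$. Then $b_j\le\beta(S_j)$. Since $\lambda_y\beta_y=\Gamma(y)/\lambda_y^2$, we have $\mathbb E_x\beta(S_j)\le Cn^{2\delta}g_j(x)$. Thus
$$\eta':=\sup_x\sum_j(\mathbb E_x\beta(S_j))^2\le Cn^{4\delta}\eta\to0.$$
The Markov property and Minkowski's inequality give
$$\sum_{k>j}\big(\mathbb E_x\beta(S_j)\beta(S_k)\big)^2\le\eta'\,(\mathbb E_x\beta(S_j))^2 .$$
Together with $\beta\le1$, this proves (10) for $b$ and $e$.

For $Y=a$, the terms with $|j-k|\le L$ total $O(\eta')$, because $|a_ja_k|\le C(b_j+b_k)$. Suppose instead that $|j-k|>L$. If the blocks of $j$ and $k$ have size at most $L$, their bins are distinct and lie to the right of $x$. Their labels are then conditionally independent and uniform. One of these blocks is larger with probability $O(n^{-\delta L})$. Hence
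$$\mathbb E_xa_ja_k=\mathbb E_x\hat\tau_j\hat\tau_k+O(n^{-\delta L}).$$
Lemmas 5 and 7(a) now complete the proof of (10).

**Step 5: conclusion.** Start the two walks at any points $x,x'$. For any range of indices within $(5L,n/2]$, independence, Cauchy–Schwarz and (10) give, uniformly,
$$\mathbb E\Big(\sum_jY_jZ'_{j+d}\Big)^2=\sum_{j,k}\mathbb E_x[Y_jY_k]\;\mathbb E_{x'}[Z_{j+d}Z_{k+d}]=o(1).$$
Let $R_j$ be the partial sums of $R$, and let $\mathcal F_j$ be generated by both walks up to time $j+5L$. The next $10L$ summands after index $j$ total $o(1)$. By the Markov property, the last display controls all the remaining ones. So Lemma 8 applies with $\alpha=o(1)$, which proves (9). ∎

## 6. The lower bound in Theorem 2

By (1), we may assume $\kappa_1>\kappa_2$. Take $\kappa=\kappa_1+\delta$ with $\delta>0$ small. Then $\lambda\le n^{-c_0}$, where $c_0>0$ does not depend on $\delta$. We will show that
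$$d_{2n}(K)\ge n^{-2\psi\delta}. \tag{11}$$
Theorem 1 then forces $t_{2n}(1/2)\ge K-O(\delta\log n)$. Letting $\delta\to0$ proves the lower bound. Odd deck sizes follow by monotonicity, and other values of $\varepsilon$ by Theorem 1.

**An auxiliary law.** Run the exponential walk from $0$, and take an independent uniform permutation of $2n$ cards. For each cell $u$, sort the positions $\{j\le2n:S_j\in u\}$ in direction $\sigma_u$. Call the resulting law $Q$.

Given that $N\le2n$ points of the walk lie in $[0,n)$, the first $N$ entries have relative order $P_{N,K}$, and the permutation is otherwise uniform. Thus, up to an error $e^{-cn}$ in total variation, $Q$ is the image of $P_{2n,K}$ under a Markov kernel that preserves $U$.

**Monotone triples.** For $1\le j\le2n-2$, let $M_j$ indicate that $w(j),w(j+1),w(j+2)$ is monotone. Put
$$\mu_j=Q(M_j)-\tfrac13,\qquad \chi_j=\mathbb E_0|\tau_j\tau_{j+1}|.$$
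Condition on the walk. Suppose there are at most two ties with indices in $\{j-3,\dots,j+4\}$. Then ties outside this window do not affect $M_j$, and the conditional mean of $M_j-1/3$ is as follows.

* With at most one tie it is zero. Indeed, $U(\xi_iM_j)=0$ by the symmetry $w\mapsto2n+1-w$.
* With two nonadjacent ties $i,i'$ it is $\tau_i\tau_{i'}U(\xi_i\xi_{i'}M_j)$.
* With ties at $i$ and $i+1$ it is $k_{j-i}$, where $k_0=\frac23$, $k_{\pm1}=-\frac1{12}$, $k_{\pm2}=\frac1{60}$, and all other $k_l$ vanish. Indeed, given a sorted triple, the triples at distances $0,1,2$ are monotone with probabilities $1,\frac14,\frac7{20}$.

Given the past, each tie has probability at most $\lambda$. So by Lemma 7(b), the window contains three ties with probability $O(\lambda g_j(0))$. Applying Lemma 7(b) also to the nonadjacent pairs gives
$$\mu_j=\sum_ik_{j-i}\chi_i+O\big(\sqrt{K\lambda}\,g_j(0)\big).$$
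Since $k_0-\sum_{l\ne0}|k_l|=7/15$,
$$\|\mu\|_2\ge\tfrac7{15}\|\chi\|_2-C\sqrt{K\lambda\eta}. \tag{12}$$

Write $\chi_j=\sum_y\chi_{j,y}$ according to the cylinder $y\in\mathcal C(\sqrt n)$ that contains the triple. A cell $u$ contains exactly three points with probability at least $c\lambda_u^3$. Independently, with probability at least $3/4$, the number of earlier points is within $2\sqrt n$ of the left endpoint of $u$.

So for each $y$, the sum of $\chi_{j,y}$ over some $O(\sqrt n)$ indices is at least $c\Gamma(y)$. By Cauchy–Schwarz and (4),
$$\|\chi\|_2^2\ge\sum_{y,j}\chi_{j,y}^2\ge\frac c{\sqrt n}\sum_y\Gamma(y)^2\ge cn^{(5+\theta)/2}\phi_3^{2K}\ge cn^{-2\psi\delta}.$$
For small $\delta$, (12) now gives $\|\mu\|_2\ge cn^{-\psi\delta}$.

**The test.** Let $T=\sum_j\mu_j(M_j-\frac13)/\|\mu\|_2$. Then $U(T)=0$, $Q(T)=\|\mu\|_2$ and $|T|\le\sqrt{2n}$.

Under $U$, the summands in each residue class modulo $3$ are independent. Hoeffding's inequality gives $U(|T|>\log n)\le Ce^{-c\log^2n}$. By (7) for $2n$ cards and the Markov kernel above, $Q(|T|>\log n)=O(n^{-10})$. Therefore
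$$\|\mu\|_2\le2(\log n)\,d_{2n}(K)+O(n^{-9}).$$
This proves (11), and with it Theorem 2. ∎

## 7. Proof of Theorem 3

Put $\lambda_i=nq_i$ and $\lambda=\max_i\lambda_i$. A *valley* of $w$ is a position $j$ with $w(j-1)>w(j)<w(j+1)$.

A fair shelf holding $b\ge1$ cards arranges them uniformly among the $2^{b-1}$ valley-free orders. Averaging over the shelf counts $b_i$ gives
$$n!P(w)=\mathbb E\prod_{i:\,b_i\ge3}\frac{b_i!}{2^{b_i-1}}\,1\{w\text{ has no valley interior to the positions of shelf }i\}. \tag{13}$$

Specified shelves have specified counts $b_i$ with probability at most $\prod\lambda_i^{b_i}/b_i!$. So configurations with some $b_i\ge4$ contribute at most
$$\Big(\sum_i\sum_{b\ge4}\lambda_i^b\Big)\exp\Big(\sum_i\sum_{b\ge3}\lambda_i^b\Big)=o(1)$$
to (13). Among the other configurations, those with exactly $k$ shelves of size three contribute at most $(\sum_i\lambda_i^3/4)^k/k!$. We may therefore treat each fixed $k$ separately. All errors below are uniform in $w$.

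Shelves $i_1<\dots<i_k$ each hold three cards with probability $(1+o(1))\prod_l(\lambda_{i_l}^3/6)$. These probabilities sum to $(z/6)^k/k!+o(1)$. The chosen shelves divide the others into $k+1$ gaps. Tuples for which some gap has $\sum\lambda_i<1/\lambda$ contribute $O(\lambda)$, so we discard them.

Fix a remaining tuple and condition on each of its shelves holding three cards. The gap counts $n_0,\dots,n_k$ are multinomial with means tending to infinity. So each is asymptotic to its mean in probability. This has two consequences.

1. Given such gap counts, the number of triples of cards sharing one of the other shelves is asymptotically Poisson with mean $z/6$. Indeed, in its $h$th factorial moment, disjoint triples contribute $(z/6)^h+o(1)$, and overlapping triples contribute $O(\sum_i\lambda_i^4)=o(1)$. So with conditional probability $e^{-z/6}+o(1)$, no other shelf holds three or more cards.

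2. Let $J_l=n_0+\dots+n_{l-1}+3l-1$ be the middle position of the $l$th chosen shelf. Moving one card between gaps changes the multinomial probability by a factor tending to one in probability. So for every $e\in\{0,1\}^k$, the laws of $J$ and $J+e$ differ by $o(1)$ in total variation.

Valleys are never adjacent, so at least one of the $2^k$ vectors $J+e$ avoids the valleys of $w$. If the valleys are all the even positions in $[2,n-1]$, exactly one does, provided $J_k\le n-2$. This proviso holds with probability tending to one.

Hence the probability that $J$ avoids the valleys lies between $2^{-k}-o(1)$ and $1$. An alternating permutation attains the lower value and the identity attains the upper value, for all $k$ simultaneously. Each shelf of size three carries the weight $3/2$ in (13), so
$$\max_wn!P(w)\to e^{-z/6}\sum_k\frac{(z/4)^k}{k!}=e^{z/12},\qquad \min_wn!P(w)\to e^{-z/6}\sum_k\frac{(z/8)^k}{k!}=e^{-z/24}.$$
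This proves the one-pass statement.

For $K$ passes through a fixed fair machine, the cells of Section 2 come in adjacent pairs of equal length, with signs $(+,-)$. So $K$ passes equal one pass through a fair machine with a shelf of probability $2p_u$ for each such pair. The cubes of these probabilities sum to $4\phi_3^K$. Finally, $p_{\max}^3\le\phi_3/2$, so $np_{\max}^K\to0$ when $4n^3\phi_3^K\to z$. The one-pass statement applies. ∎
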